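\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
\theoremstyle{definition}
  \newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Two rational functions]{Two rational functions rule out a degree map\\ for 0-cycles on Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Edidin, Geraschenko, and Satriano that 0-cycles on Artin stacks with proper good moduli spaces admit no degree which respects closed immersions and is non-zero on ordinary points. The stack $[\AA^2/\GG_m^2]$ is rationally equivalent to two copies of itself, and an ordinary point is rationally equivalent to three.
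\end{abstract}
\maketitle

A 0-cycle on a proper Deligne-Mumford stack has a rational degree \cite{Vis:89}. Chow groups are also available for Artin stacks \cite{EdGr:98,Kre:99}, where the usual substitute for properness is the existence of a proper good moduli space \cite{Alp:13}. Degrees have been defined for some of these stacks by pulling back to a Deligne-Mumford modification. This was done by Edidin and More for toric stacks \cite{EdMo:13}, and by Edidin and Satriano for smooth properly stable stacks \cite[Theorem 2.1]{EdSa:16}.

Edidin, Geraschenko, and Satriano \cite{EGS:13} proved that no such definition can respect all closed immersions; see also \cite[\S2.1]{EdSa:16}. They work in the Chow ring of the stack $\X$ below. They construct three automorphisms, one of $\X$ and one of each of two divisors in $\X$, and solve the resulting linear equations among the degrees of products of divisor classes.

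In this note we prove their theorem without the Chow ring, the automorphisms, or the system of equations. The example is theirs, as is the choice of cycles: we use the same point, and the five substacks which their automorphisms permute. The simplification is to recognize each of the five, directly from its weights, as $[\AA^2/\GG_m^2]$. There is then a single unknown degree $\delta$. One rational function shows that $\delta=2\delta$, and a second shows that the point has degree $3\delta$.

\begin{theorem}[{\cite[Theorem 1]{EGS:13}}]\label{thm:main}
  Fix a field $k$ and a group $G$. It is impossible to assign a homomorphism $\deg_\Y\colon A_0(\Y)\to G$ to every Artin stack $\Y$ over $k$ with proper good moduli space in such a way that
  \begin{enumerate}[{\rm (i)}]
    \item\label{item:point} representable closed points have non-zero degree, and
    \item\label{item:closed} $\deg_\Z=\deg_\Y\circ\, i_*$ whenever $i\colon\Z\to\Y$ is a closed immersion.
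  \end{enumerate}
  This is already impossible for the closed substacks of $\X=[(\AA^5\setminus V(xyz,zw,v))/\GG_m^3]$, where $(s,t,u)\in\GG_m^3$ scales the coordinates $x,y,z,w,v$ by the weights $s,t,u,st,stu$, respectively.
\end{theorem}

\begin{notation}\label{not:cycles}
  We write $V(f_1,\dots,f_r)$ for the closed substack of $\X$ cut out by the $f_i$, and $[\Z]\in A_0(\Y)$ for the class of an integral closed substack $\Z\subseteq\Y$ of dimension 0. From the construction of $A_0$ \cite[\S2.1]{Kre:99} we need only that $i_*[\Z]=[i(\Z)]$ for a closed immersion $i$, and that the divisor of a non-zero rational function on an integral 1-dimensional stack has class zero. We write $G$ additively, without assuming it is abelian.
\end{notation}

\begin{proof}
  The second assertion implies the first once we know that every closed substack $\Z\subseteq\X$ has a proper good moduli space. Let $\Z$ be cut out by an invariant ideal $I$ of $R=k[x,y,z,w,v]$. The weight of $x^ay^bz^cw^dv^e$ is a power of $stu$ exactly when $a+d=b+d=c$, that is, when the monomial is $(xyz)^a(zw)^dv^e$. So if $S$ is the image of $k[xyz,zw,v]$ in $R/I$, the map
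  \[
    \pi=(xyz:zw:v)\colon\Z\to\Proj S\subseteq\PP^2
  \]
  has the form $[\Spec B/\GG_m^3]\to\Spec B^{\GG_m^3}$ over each standard chart. Taking torus invariants is exact, so $\pi_*$ is exact on quasi-coherent sheaves, and $\pi_*\mathcal O_\Z=\mathcal O_{\Proj S}$. This is the definition of a good moduli space \cite[Definition 4.1]{Alp:13}.

  Now consider the following two integral 1-dimensional substacks of $\X$, each with a rational function.
  \[
  \begin{array}{c|c|c|c}
    \text{substack} & \text{coordinates} & \text{weights} & \text{function}\\ \hline
    V(z) & x,\ y,\ w,\ v & s,\ t,\ st,\ stu & xy/w\\
    V(w) & x,\ y,\ z,\ v & s,\ t,\ u,\ stu & xyz/v
  \end{array}
  \]
  In either row, set one of the first three coordinates to zero. Then $xyz=zw=0$, so the condition defining $\X$ becomes $v\neq0$. The three remaining weights form a basis of the character group of $\GG_m^3$. Hence the resulting divisor is isomorphic to $[(\AA^2\times\GG_m)/\GG_m^3]=[\AA^2/\GG_m^2]$, with the standard action. Setting $v=0$ in the second row instead gives the representable closed point $P=V(w,v)=[\GG_m^3/\GG_m^3]=\Spec k$. The divisors of the two functions yield
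  \begin{align}
    [V(z,w)]&=[V(z,x)]+[V(z,y)] &&\text{in }A_0(V(z)),\label{eq:two}\\
    [P]&=[V(w,x)]+[V(w,y)]+[V(w,z)] &&\text{in }A_0(V(w)).\label{eq:three}
  \end{align}

  Suppose the closed substacks of $\X$ have degree maps satisfying (\ref{item:closed}), and put $\delta=\deg_{V(z,w)}[V(z,w)]$. Every term above other than $[P]$ is the pushforward of $[V(z,w)]$ along a closed immersion, so has degree $\delta$. Thus (\ref{eq:two}) says $\delta=2\delta$, whence $\delta=0$. Then (\ref{eq:three}) says that $P$ has degree $3\delta=0$, and (\ref{item:point}) fails.
\end{proof}

\begin{remark}
  Relations (\ref{eq:two}) and (\ref{eq:three}) already hold in the na\"ive Chow groups $A_0^\circ$ of cycles modulo divisors of rational functions, so Theorem \ref{thm:main} remains true with $A_0^\circ$ in place of $A_0$. Their images in the Chow ring of $\X$ are, in the notation of \cite{EGS:13}, the expansions of the products $u(s+t)$ and $(s+t)(s+t+u)$ used there. Moreover, the vanishing of $\deg_{V(w)}[P]$ requires condition (\ref{item:closed}) only for embeddings of $[\AA^2/\GG_m^2]$ as a Cartier divisor in a smooth 1-dimensional stack.
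\end{remark}

\begin{remark}
  The two relations can be seen in a picture. Where $v\neq0$ we may normalize $v=1$, which leaves $\GG_m^2$ acting on $x,y,z,w$ with weights $(1,0)$, $(0,1)$, $(-1,-1)$, $(1,1)$. To each copy of $[\AA^2/\GG_m^2]$ attach the unimodular cone spanned by the weights of its two coordinates.
  \[
  \begin{tabular}{c@{\qquad\qquad}c}
    $V(z)$ & $V(w)$\\[1mm]
    \begin{tikzpicture}[scale=0.9]
      \fill[lightgray] (0,0) rectangle (1.5,1.5);
      \draw[help lines] (-1.5,-1.5) grid (1.5,1.5);
      \draw[thick] (1.5,0) -- (0,0) -- (0,1.5);
      \draw[thick] (0,0) -- (1.5,1.5);
      \foreach \px/\py/\lab in {1/0/x, 0/1/y, 1/1/w}
        \filldraw[draw=black,fill=white] (\px,\py) circle (7pt) node {$\lab$};
    \end{tikzpicture}
    &
    \begin{tikzpicture}[scale=0.9]
      \fill[lightgray] (-1.5,-1.5) rectangle (1.5,1.5);
      \draw[help lines] (-1.5,-1.5) grid (1.5,1.5);
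      \draw[thick] (1.5,0) -- (0,0) -- (0,1.5);
      \draw[thick] (0,0) -- (-1.5,-1.5);
      \foreach \px/\py/\lab in {1/0/x, 0/1/y, -1/-1/z}
        \filldraw[draw=black,fill=white] (\px,\py) circle (7pt) node {$\lab$};
    \end{tikzpicture}
  \end{tabular}
  \]
  Relation (\ref{eq:two}) cuts one unimodular cone into two. Relation (\ref{eq:three}) cuts the whole plane, which is the cone of weights of the free orbit $P$, into three. This is an instance of the well-known correspondence between degenerations of torus orbit closures and polyhedral subdivisions (cf.~\cite{KSZ:91}).
\end{remark}

\end{document}
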